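\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{parsep=0pt,itemsep=2pt}

\newcommand{\ch}{\operatorname{Ch}}
\newcommand{\front}{\operatorname{F}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Sc}{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Distributional Preferences without Upper Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schools often rank cohorts only partially. Echenique, Mekonnen, and Yenmez characterize when greedy admission is path independent and uniquely determined by three axioms, assuming an upper-bound property. We remove that assumption. For an arbitrary preorder, the greedy rule is path independent under all priority rankings if and only if a single-swap property and an elimination property hold. Their three structural properties are together equivalent to a test on pools with at most two more applicants than seats. We also prove the converse of their deferred-acceptance theorem: in a rich market, their axioms determine exactly one mechanism under all priorities only if every school satisfies all three properties. Richness cannot be dropped.

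\medskip
\noindent\textit{Keywords: Incomplete preferences, path independence, deferred acceptance, maximal domain.}

\medskip
\noindent\textit{JEL Classifications: D47, C78, D01.}
\end{abstract}

\newpage
\section{Introduction}

A school with several distributional goals can often say that one cohort is better than another without being willing to trade one goal against the next. It may welcome more low-income students and more minority students, and still take no position on which group matters more. Its preference over cohorts is then incomplete. Which such preferences can be combined with individual priorities to give consistent admissions and a well-defined matching mechanism?

\citet{EMY}, henceforth EMY, develop a framework for this question. Their \emph{distributional choice rule} admits students in priority order, subject to ending with an undominated cohort. They introduce three structural properties of the school's preference: upper-bound, maximizer, and coherence. Their main result assumes the first. It shows that the other two then hold if and only if, under every priority ranking, the rule is path independent and is the only rule that is non-wasteful, distributionally maximal, and free of justified envy. They also show that the three properties are sufficient for the corresponding axioms to characterize deferred acceptance.

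The upper-bound property forces all undominated cohorts in a pool to be indifferent. It therefore excludes any school that faces a trade-off it has not resolved. Outside this assumption, very similar preferences can behave differently.

\begin{example}\label{ex:intro}
A school weakly prefers one cohort to another if it has at least as many students with each protected trait. Suppose there are two traits and two seats. Student $s_1$ has both traits, $s_2$ has only the first, and $s_3$ has only the second. The cohorts $\{s_1,s_2\}$ and $\{s_1,s_3\}$ are incomparable and undominated, so the upper-bound property fails. Yet the distributional choice rule is path independent: it sorts students by their number of traits and breaks ties by priority.

Now suppose there are three traits and one seat. Student $x$ has the first two traits, $y$ has only the first, and $z$ has only the third. The priority order is $y,z,x$. From $\{x,y,z\}$ the rule admits $z$, because $x$ dominates $y$. If the rejected student $x$ withdraws, the rule admits $y$. Path independence fails.
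\end{example}

This paper gives necessary and sufficient conditions with no maintained assumption on the preference. They are stated through one notion. In a pool with one more applicant than seats, a student is \emph{dispensable} if rejecting her leaves an undominated cohort.

Our first result concerns path independence. The \emph{single-swap property} says that a dominated cohort can be improved by bringing in one member of the cohort that dominates it. The \emph{elimination property} relates the dispensable students of overlapping pools. For an arbitrary preorder, these two properties hold if and only if the distributional choice rule is path independent under every priority ranking (Theorem~\ref{thm:pi}).

Our second result adds uniqueness. Here the upper-bound property is necessary, and the three structural properties are together equivalent to a local test (Theorem~\ref{thm:unique}). With $q$ seats, their definitions involve pools of up to $2q$ students, while the test involves pools of at most $q+2$. We also give the exact condition for a single priority ranking. If one asks only that \emph{some} path-independent rule satisfy the axioms, no efficient test exists unless $\mathrm{P}=\mathrm{NP}$: that question is NP-complete already with $q+3$ students.

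We then turn to markets and prove the converse of EMY's deferred-acceptance theorem. Suppose that, under every priority profile, exactly one mechanism satisfies their axioms. We do not assume that it is deferred acceptance, or that it is based on choice rules. If the market is \emph{rich}, then every school satisfies all three structural properties (Theorem~\ref{thm:converse}). One school without distributional concerns makes a market rich, provided that there are more students than seats at this school and any one other school combined. The converse is false without richness, and the bound on the number of students is sharp. Finally, in a market with such a school and one more student, deferred acceptance satisfies the axioms under all priorities, though perhaps not uniquely, if and only if the single-swap and elimination properties hold (Theorem~\ref{thm:da}).

\subsection{Related Literature}

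The closest paper is EMY, from which we take the model, the axioms, and the choice rule. Their Theorems 1 and 3 are conditional on the upper-bound property, and their Theorem 5 gives sufficient conditions only. Earlier, \citet{HKYY} obtained path independence of a related rule from ordinal concavity of a real-valued objective.

\citet{BIK} call a choice correspondence path independent if every tie-breaking by weights yields a path-independent rule. They show that such a correspondence has generalized matroids as values and is rationalized by a utility function. Statement $(iii)$ of our Theorem~\ref{thm:pi} is a counterpart of their rationalizability theorem, and the sets $K(B)$ in its proof play the role of their closure operator. Our contribution in that theorem is the characterization by the single-swap and elimination properties.

Capacity-filling substitutable rules are studied by \citet{DDY}, and algorithms for testing substitutability of a given weak preference by \citet{ABH}. The single-swap property is an ordinal relative of the single improvement property of \citet{GS}. Our passage from small pools to large ones is a confluence argument in the tradition of \citet{Newman}. It parallels the local exchange theorems of discrete convex analysis \citep{Murota,MS}.

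Maximal-domain results for matching include \citet{HM}, \citet{HKoj}, \citet{HKW}, and \citet{Schlegel}. We borrow from this literature the construction in which two students rank two schools in opposite orders. Those papers take each school's choice rule as given. Here the axioms may allow several choices from one pool, and a mechanism may select among them as a function of all reports.

Section~\ref{sec:model} presents the model. Section~\ref{sec:choice} treats a single school and Section~\ref{sec:market} treats markets. Section~\ref{sec:app} gives applications, and Section~\ref{sec:conc} concludes. Proofs are collected in the Appendix.

\section{Model}\label{sec:model}

\subsection{Setup}

There is a set $\St$ of $n$ students. A school has a capacity $q\geq1$, a \emph{priority ranking} $\pi$, which is a strict linear order on $\St$, and a \emph{distributional preference} $\succsim$, which is a reflexive and transitive relation on $2^{\St}$. Its strict and symmetric parts are $\succ$ and $\sim$. A \emph{pool} is any subset of $\St$, and a \emph{cohort} is a set of exactly $q$ students. We write $S+s$ for $S\cup\{s\}$ and $S-s$ for $S\setminus\{s\}$.

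\subsection{Frontiers and Axioms}

If $|S|\geq q$, the \emph{frontier} $\front(S)$ consists of the cohorts $B\subseteq S$ such that no cohort $A\subseteq S$ has $A\succ B$. If $|S|<q$, let $\front(S)=\{S\}$. A set $B$ is \textbf{admissible at $S$} if $B\in\front(S)$ and, for all $b\in B$ and $s\in S\setminus B$,
\[
B-b+s\succsim B\implies b\mathrel{\pi}s.
\]
A \emph{choice rule} selects a set $\ch(S)\subseteq S$ of at most $q$ students from each pool. It is \emph{non-wasteful} if $|\ch(S)|=\min\{q,|S|\}$ for all $S$. It is \textbf{admissible} if $\ch(S)$ is admissible at $S$ for all $S$. By Lemma 1 of EMY, the admissible rules are those satisfying their three axioms: non-wastefulness, distributional maximality, and freedom from justified envy. A rule is \textbf{path independent} if $\ch(S\cup T)=\ch(\ch(S)\cup T)$ for all pools $S$ and $T$.

\subsection{The Distributional Choice Rule and the Structural Properties}

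The \emph{distributional choice rule} $\ch^\pi$ goes through $S$ from highest to lowest priority. It admits a student if some member of $\front(S)$ contains her and everyone admitted so far. Equivalently, $\ch^\pi(S)$ is the lexicographically best member of $\front(S)$, where $A$ is lexicographically better than $B$ if the highest-priority student in their symmetric difference belongs to $A$.

Call a cohort $A\subseteq S$ \emph{optimal in $S$} if $A\succsim B$ for every cohort $B\subseteq S$. A \emph{neutral exchange} between cohorts $A$ and $B$ is a pair $a\in A\setminus B$, $b\in B\setminus A$ with $A-a+b\sim A$ and $B-b+a\sim B$. In these terms, EMY's \emph{structural properties} are the following.
\begin{itemize}
\item \textbf{Upper-bound:} Incomparable cohorts $A$ and $B$ are never both in $\front(A\cup B)$.
\item \textbf{Maximizer:} Distinct cohorts $A$ and $B$ that are both optimal in $A\cup B$ have a neutral exchange.
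\item \textbf{Coherence:} Suppose $|A\setminus B|\geq2$, $\hat s\in A\setminus B$, $A$ is optimal in $A\cup B$, $B$ is optimal in $(A\cup B)-\hat s$, and $A\succ B$. Then there is a neutral exchange $(a,b)$ with $a\neq\hat s$.
\end{itemize}
None of these is a maintained assumption below.

\section{Choice with Arbitrary Distributional Preferences}\label{sec:choice}

For a pool $X$ of $q+1$ students, the set of \textbf{dispensable} students is
\[
\Delta(X)\coloneqq\{x\in X: X-x\in\front(X)\}.
\]
It is nonempty and does not depend on priorities. Let $r^\pi(X)$ be its lowest-priority member. This is the student whom $\ch^\pi$ rejects from $X$.

\subsection{Path Independence}

\begin{definition}
The preference satisfies the \textbf{single-swap property} if, for all cohorts $A$ and $B$ with $B\succ A$, there are $a\in A$ and $b\in B\setminus A$ such that $A-a+b\succ A$.
\end{definition}

Under this property, a cohort that withstands each outside applicant separately also withstands them together.

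\begin{definition}
The preference satisfies the \textbf{elimination property} if, for every pool $Y$ of $q+2$ students and all $s,t,u\in Y$,
\[
s\in\Delta(Y-u)\setminus\Delta(Y-t)\implies\Delta(Y-s)=\Delta(Y-t).
\]
\end{definition}

Suppose $s$ can be spared when $u$ is absent but is needed when $t$ is absent. The property says that $t$ can then stand in for $s$: replacing $s$ by $t$ does not change who is dispensable. The name refers to the analogy with circuit elimination in matroids.

\begin{theorem}\label{thm:pi}
For any distributional preference, the following are equivalent:
\begin{enumerate}[label=$(\roman*)$]
\item It satisfies the single-swap and elimination properties.
\item The rule $\ch^\pi$ is path independent for every priority ranking $\pi$.
\item It has the same frontiers as some complete preference that satisfies the maximizer and coherence properties.
\end{enumerate}
\end{theorem}

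Neither property in $(i)$ implies the other.

\begin{example}\label{ex:two}
Let $q\geq2$, and let $\St$ be the union of disjoint cohorts $A$ and $B$.
\begin{enumerate}[label=$(\alph*)$]
\item Suppose $B\succ A$ and no other distinct sets are comparable. Then $\Delta(X)=X$ for all $X$, so elimination holds, but single-swap fails. No pool of fewer than $2q$ students reveals the failure.
\item Suppose $A$ and $B$ are tied at the top, and all other cohorts are tied below them. The maximizer property fails, again only in the pool of $2q$ students. For $A=\{1,2\}$ and $B=\{3,4\}$, single-swap holds. Elimination fails, because $\Delta(\St-1)=\{2\}$, $\Delta(\St-2)=\{1\}$, and $\Delta(\St-3)=\{4\}$.
\end{enumerate}
\end{example}

\subsection{Uniqueness}

The next property restricts the upper-bound property to cohorts that differ in one student.

\begin{definition}
The preference satisfies the \textbf{local upper-bound property} if, for every pool $X$ of $q+1$ students, all members of $\front(X)$ are indifferent.
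\end{definition}

\begin{theorem}\label{thm:unique}
Consider any distributional preference. The rule $\ch^\pi$ is the only admissible rule for every $\pi$ if and only if the upper-bound and maximizer properties hold. Moreover, the following are equivalent:
\begin{enumerate}[label=$(\roman*)$]
\item The local upper-bound and elimination properties hold.
\item The upper-bound, maximizer, and coherence properties hold.
\item For every $\pi$, the rule $\ch^\pi$ is path independent and is the only admissible rule.
\end{enumerate}
\end{theorem}

The first assertion is a short step from EMY's Theorem 1. The main content is the equivalence with $(i)$. By Example~\ref{ex:two}, neither path independence nor uniqueness can be verified on small pools separately. Their conjunction can be verified on pools of at most $q+2$ students.

\subsection{A Fixed Priority Ranking}

A school may need these guarantees only for the ranking it actually uses. Let $r$ be a function that picks one student $r(X)\in X$ from each pool $X$ of $q+1$ students.

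\begin{definition}
The function $r$ is \textbf{consistent} if every pool $Y$ of $q+2$ students contains a two-element set $R$ such that $r(Y-y)\in R$ for all $y\in Y$.
\end{definition}

\begin{proposition}\label{prop:fixed}
Fix a distributional preference and a ranking $\pi$. The following are equivalent:
\begin{enumerate}[label=$(\roman*)$]
\item The rule $\ch^\pi$ is path independent and is the only admissible rule.
\item The local upper-bound property holds, and some admissible rule is path independent.
\item The local upper-bound property holds, and $r^\pi$ is consistent.
\end{enumerate}
\end{proposition}

Under the local upper-bound property, then, a failure of path independence cannot be repaired by moving to another admissible rule. Without that property, even deciding whether a repair exists is hard.

\begin{proposition}\label{prop:np}
Given $q+3$ students, a ranking $\pi$, and the full table of $\succsim$ on cohorts, it is NP-complete to decide whether some admissible rule is path independent.
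\end{proposition}

\section{Market Design with Arbitrary Distributional Preferences}\label{sec:market}

A \emph{market} consists of $\St$ and a finite set $\Sc$ of schools, each with a capacity $q_c$ and a preference $\succsim_c$. A \emph{priority profile} adds a ranking $\pi_c$ for each school. Each student reports a strict preference over $\Sc\cup\{\varnothing\}$, where $\varnothing$ is the outside option. A \emph{matching} $\mu:\St\to\Sc\cup\{\varnothing\}$ respects capacities. It is \emph{individually rational} if no student prefers $\varnothing$ to her assignment. Let $D_c(\mu)$ be the set of students who weakly prefer $c$ to their assignment.

We call $\mu$ \textbf{stable} if it is individually rational and, for every school $c$, the set $\mu^{-1}(c)$ is admissible for $c$ at $D_c(\mu)$. As EMY verify in the proof of their Theorem 5, this is the conjunction of their four axioms on matchings: individual rationality, non-wastefulness, distributional maximality, and freedom from justified envy. A \emph{mechanism} maps profiles of reports to matchings. It is stable if all its outcomes are, and \textbf{strategy-proof} if no student ever gains by misreporting.

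By \textbf{DA} we mean deferred acceptance based on the rules $\ch_c^{\pi_c}$. In each step, all students who are not held propose to the best acceptable school that has not rejected them, if there is one. Each school applies its rule to the students it holds together with the new proposers, and rejects the rest. The algorithm stops when nobody is rejected.

\subsection{When the Axioms Determine the Mechanism}

Strategy-proofness links different pools, so one might hope that it settles the choices that the other axioms leave open. For pools of $q_c+1$ students it never does.

\begin{proposition}\label{prop:patch}
Consider any market and any priority profile. If exactly one mechanism is stable and strategy-proof, then every school satisfies the local upper-bound property.
\end{proposition}

To obtain the remaining properties, we need students to be able to compete for a seat elsewhere. A school is \emph{standard} if it is indifferent among all its cohorts.

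\begin{definition}
School $d$ has an \textbf{open seat} for a pool $Y$ if there is a set $Z\subseteq\St\setminus Y$ of $q_d-1$ students such that $j\in\Delta_d(Z+j+k)$ for all distinct $j,k\in Y$. A market is \textbf{rich} if, for every nonstandard school $c$ and every pool $Y$ of $q_c+2$ students, some school $d\neq c$ has an open seat for $Y$.
\end{definition}

A market is rich if it has a standard school $d$ with $n\geq q_c+q_d+1$ for all nonstandard $c$. A standard school is not required, however. A school that ranks cohorts by the number of reserved seats they fill has an open seat for $Y$ whenever some $q_d-1$ students outside $Y$ can fill all its reserves.

\begin{theorem}\label{thm:converse}
In a rich market, the following are equivalent:
\begin{enumerate}[label=$(\roman*)$]
\item Every school satisfies the upper-bound, maximizer, and coherence properties.
\item For every priority profile, DA is the unique stable and strategy-proof mechanism.
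\item For every priority profile, exactly one mechanism is stable and strategy-proof.
\item Every school satisfies the local upper-bound property and, for every priority profile, at least one mechanism is stable and strategy-proof.
\end{enumerate}
\end{theorem}

That $(i)$ implies $(ii)$ is EMY's Theorem 5. The converse shows that their domain is the largest possible one in every rich market. For complete preferences the local upper-bound property is automatic, so existence alone forces the maximizer and coherence properties.

It is natural to ask whether the converse holds in every market with at least two schools and enough students. It does not.

\begin{proposition}\label{prop:sharp}
Let $\Sc=\{c,d\}$, $q_c,q_d\geq2$, and $n\geq q_c+2$. There is a complete preference $\succsim_c$ that violates the elimination property, and hence statement $(i)$ of Theorem~\ref{thm:converse}, such that statement $(ii)$ holds in each of the following cases:
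\begin{enumerate}[label=$(\alph*)$]
\item School $d$ ranks cohorts by a suitable additive score.
\item School $d$ is standard and $n\leq q_c+q_d$.
\end{enumerate}
\end{proposition}

Part $(a)$ shows that richness cannot be dropped, however large $n$ is. Part $(b)$ shows that the bound $n\geq q_c+q_d+1$ is sharp. Strategy-proofness cannot be dropped from statement $(iv)$ either.

\begin{example}\label{ex:sp}
Let $c$ have the preference of Example~\ref{ex:two}$(b)$ with $q_c=2$, and let $d$ be standard with one seat. This market is rich and violates $(i)$, but a stable matching always exists. Run deferred acceptance, and let $c$ keep one of its two top pairs forever as soon as both members of such a pair have proposed. Any three students include a top pair, so $c$ rejects nobody before then. The outcome is stable because a top pair is admissible at every pool containing it.
\end{example}

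\subsection{When Deferred Acceptance Satisfies the Axioms}

A designer who has already settled on DA may not need uniqueness. The relevant domain is then the larger one of Theorem~\ref{thm:pi}.

\begin{theorem}\label{thm:da}
Suppose the market has a standard school $d$ with $n\geq q_c+q_d+2$ for all $c\neq d$. The following are equivalent:
\begin{enumerate}[label=$(\roman*)$]
\item Every school satisfies the single-swap and elimination properties.
\item For every priority profile, DA is stable and strategy-proof.
\item For every priority profile, DA is strategy-proof.
\end{enumerate}
\end{theorem}

\section{Applications}\label{sec:app}

We consider two families of preferences that can violate the upper-bound property.

\subsection{Trait Counts}

Each student has a set of protected traits. As in Example~\ref{ex:intro}, the \emph{trait-count preference} has $A\succsim B$ if, for each trait, $A$ contains at least as many students with that trait as $B$.

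\begin{proposition}\label{prop:traits}
With two traits, the trait-count preference satisfies the single-swap and elimination properties. With three traits and any capacity $q$, it violates the elimination property for some population of $q+2$ students.
\end{proposition}

A school with two goals can therefore use DA without weighing one against the other. With three goals this is no longer guaranteed.

\subsection{Matroid Spans}

EMY compare cohorts by their rank in a matroid $M$ on $\St$. A school may instead care about what a cohort spans. The \emph{span preference} has $A\succsim B$ if the span of $A$ in $M$ contains the span of $B$. When students are edges between academic fields, this means that $A$ connects every pair of fields that $B$ connects.

\begin{proposition}\label{prop:span}
The span preference satisfies the single-swap and elimination properties. If the rank of $M$ exceeds $q$, it violates the local upper-bound property.
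\end{proposition}

When all schools have span preferences, DA is thus stable and strategy-proof. If some school's matroid has rank above its capacity, then Proposition~\ref{prop:patch} shows that another mechanism has these properties too.

\section{Conclusion}\label{sec:conc}

The upper-bound property is necessary for the axioms to determine a choice rule, but it is not necessary for path independence. The elimination property is common to both characterizations. Together with the single-swap property, it characterizes path independence of the distributional choice rule. Together with the local upper-bound property, it characterizes the domain on which, in rich markets, exactly one mechanism satisfies the axioms.

We do not characterize uniqueness in markets that are not rich, or the existence of stable matchings without incentive constraints. Proposition~\ref{prop:sharp} and Example~\ref{ex:sp} show that both questions require different conditions.

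\appendix
\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{Appendix \Alph{subsection}}

\subsection{Useful Results on Choice and Matching}

A rule is \emph{substitutable} if $\ch(S)-s\subseteq\ch(S-s)$ for all $s\in S$. It satisfies \emph{irrelevance of rejected students} (IRS) if $\ch(S-s)=\ch(S)$ for all $s\in S\setminus\ch(S)$. We use the following known results.

\begin{fact}[\citealp{AM}]\label{f:am}
A rule is path independent if and only if it is substitutable and satisfies IRS.
\end{fact}

For a non-wasteful rule, substitutability implies IRS by counting, so it is equivalent to path independence.

\begin{fact}[EMY, Theorems 1, 3, and 5]\label{f:emy}
Suppose the upper-bound property holds.
\begin{enumerate}[label=$(\alph*)$]
\item The maximizer property holds if and only if $\ch^\pi$ is the only admissible rule for every $\pi$.
\item The maximizer and coherence properties hold if and only if $\ch^\pi$ is path independent for every $\pi$.
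\item If every school satisfies all three structural properties, then DA is the unique stable and strategy-proof mechanism.
\end{enumerate}
\end{fact}

Given rules $(\ch_c)_{c\in\Sc}$, call $\mu$ \emph{$\ch$-stable} if it is individually rational and $\ch_c(D_c(\mu))=\mu^{-1}(c)$ for all $c$. Under IRS, this is the usual notion of stability.

\begin{fact}\label{f:da}
$(a)$ If all rules are non-wasteful and path independent, deferred acceptance based on them is strategy-proof and $\ch$-stable \citep{HM,AS}. $(b)$ If all rules satisfy IRS, at most one mechanism is strategy-proof and $\ch$-stable \citep{HK}.
\end{fact}

We also need three lemmas.

\begin{lemma}\label{lem:adm}
Fix $\succsim$ and $\pi$.
\begin{enumerate}[label=$(\alph*)$]
\item If $B$ is admissible at $S$ and $B\subseteq S'\subseteq S$, then $B$ is admissible at $S'$.
\item The lexicographically best member of each indifference class of $\front(S)$ is admissible at $S$. In particular, $\ch^\pi$ is admissible.
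\item If $|X|=q+1$ and all members of $\front(X)$ are indifferent, then $X-r^\pi(X)$ is the only admissible set at $X$.
\item If there is only one admissible rule, then the upper-bound and local upper-bound properties hold.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:elim}
The elimination property holds if and only if $r^\pi$ is consistent for every $\pi$.
\end{lemma}

Let $r$ pick one student from each pool of $q+1$ students. To \emph{screen} a student $s$ against a cohort $B\not\ni s$ is to replace $B$ by $B+s-r(B+s)$.

\begin{lemma}\label{lem:ext}
There is a non-wasteful path-independent rule $G$ with $G(X)=X-r(X)$ for all pools $X$ of $q+1$ students if and only if $r$ is consistent. In that case $G$ is unique, and for $|S|\geq q$:
\begin{enumerate}[label=$(\alph*)$]
\item Starting from any cohort $A\subseteq S$ and screening each student of $S\setminus A$ once, in any order, yields $G(S)$.
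\item A cohort $B\subseteq S$ equals $G(S)$ if and only if $r(B+s)=s$ for all $s\in S\setminus B$.
\end{enumerate}
\end{lemma}

\subsection{Proofs of Lemmas and Propositions}

\begin{proof}[Proof of Lemma~\ref{lem:adm}]
$(a)$ Shrinking the pool only removes constraints on $B$.

$(b)$ Let $B$ be the lexicographically best member of its class, and suppose $B-b+s\succsim B$ with $b\in B$ and $s\in S\setminus B$. Since $B\in\front(S)$, the two sets are indifferent. By transitivity, $B-b+s$ is in $\front(S)$ and in the same class. Hence $b\mathrel{\pi}s$.

$(c)$ The set $X-r^\pi(X)=\ch^\pi(X)$ is admissible. Any other frontier set is $X-x$ with $x\mathrel{\pi}r^\pi(X)$. Replacing $r^\pi(X)$ by $x$ in it gives an indifferent set, so it is not admissible.

$(d)$ Admissibility is a separate requirement at each pool, so each pool has only one admissible set. By $(b)$, each frontier is a single indifference class. Both properties follow.
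\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:elim}]
\textbf{($\Rightarrow$).} Fix $\pi$ and a pool $Y$ of $q+2$ students. Let $a$ be the lowest-priority student in $\bigcup_{u\in Y}\Delta(Y-u)$, and let $b=r^\pi(Y-a)$. Take $y\in Y$. If $a\in\Delta(Y-y)$, then $r^\pi(Y-y)=a$. Otherwise, elimination gives $\Delta(Y-y)=\Delta(Y-a)$, so $r^\pi(Y-y)=b$. Thus $R=\{a,b\}$ works.

\textbf{($\Leftarrow$).} Let $s\in\Delta(Y-u)\setminus\Delta(Y-t)$. Suppose some $v$ belongs to exactly one of $\Delta(Y-s)$ and $\Delta(Y-t)$. Neither set contains $s$, so $v\neq s$. Let $\pi$ rank $s$ last and $v$ next to last, and let $R$ be the pair given by consistency. Then $s=r^\pi(Y-u)\in R$. Both $r^\pi(Y-s)$ and $r^\pi(Y-t)$ lie in $R-s$, so they are equal. But exactly one of them is $v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
\textbf{($\Rightarrow$).} If $|Y|=q+2$ and $y\in Y$, then $G(Y)=G(G(Y-y)+y)$ does not contain $r(Y-y)$. Hence $R=Y\setminus G(Y)$ works. The identity $G(S+s)=G(G(S)+s)$ shows that $G$ is computed by screening, so it is unique.

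\textbf{($\Leftarrow$).} Let $B$ be a cohort, let $s,t\notin B$ be distinct, and let $R$ be the pair given by consistency for $Y=B+s+t$. Screening $s$ rejects $a=r(Y-t)\in R$. Screening $t$ next rejects $r(Y-a)$, which is the other member of $R$. The result is $Y\setminus R$, and the same holds in the opposite order. Adjacent transpositions generate all permutations, so the result of screening $S\setminus A$ from a cohort $A\subseteq S$ does not depend on the order.

It does not depend on $A$ either. Let $A'=A-a+a'\subseteq S$ be another cohort. Screen $a'$ first from $A$, and $a$ first from $A'$. After one step, both procedures hold the same cohort and have the same students left to screen. Any two cohorts in $S$ are connected by such swaps. Let $G(S)$ be the common result, and let $G(S)=S$ if $|S|<q$. This gives $(a)$, and $G(X)=X-r(X)$ when $|X|=q+1$.

If $r(B+s)=s$ for all $s\in S\setminus B$, then screening from $B$ returns $B$, so $B=G(S)$. Conversely, start from $G(S)$ and screen a given $s\in S\setminus G(S)$ first. A rejected student never returns, and the final result is $G(S)$, so the student rejected is $s$. This gives $(b)$.

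Path independence is trivial for $|S|<q$. For $|S|\geq q$, compute both $G(S\cup T)$ and $G(G(S)\cup T)$ by starting from $G(S)$ and screening members of $S$ first. By $(b)$, these steps change nothing. Both procedures then screen $T\setminus S$, so they agree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Lemma~\ref{lem:adm}$(d)$ shows that $(i)$ implies $(ii)$. Under $(ii)$, the path-independent admissible rule rejects $r^\pi(X)$ from each pool $X$ of $q+1$ students, by Lemma~\ref{lem:adm}$(c)$. Lemma~\ref{lem:ext} then gives $(iii)$.

Assume $(iii)$, and let $G$ be the rule that Lemma~\ref{lem:ext} associates with $r^\pi$. Let $B$ be admissible at $S$, where $|S|\geq q$. By Lemma~\ref{lem:adm}$(a)$ and $(c)$, $r^\pi(B+s)=s$ for all $s\in S\setminus B$. Hence $B=G(S)$. So every admissible rule, including $\ch^\pi$, equals $G$, which proves $(i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:np}]
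Write $[T]$ for the cohort $\St\setminus T$, where $|T|=3$. It is contained in the pool $\St\setminus U$ exactly when $U\subseteq T$. A non-wasteful rule is described by triples $T(U)\supseteq U$, one for each $U$ with $|U|\leq2$, through $\ch(\St\setminus U)=[T(U)]$. By Fact~\ref{f:am}, it is path independent if and only if
\begin{equation}\label{eq:sub}
T(U+u)\subseteq T(U)+u\qquad\text{whenever }|U|\leq1\text{ and }u\notin U.
\end{equation}
There are $O(n^2)$ such triples, and both \eqref{eq:sub} and admissibility can be checked in polynomial time. So the problem is in NP.

We reduce from graph 3-colorability, which is NP-complete \citep{GJ}. Take a graph with a nonempty vertex set. The students are three \emph{colors}, forming a set $C$, the vertices, and one \emph{connector} for each pair of an edge and a color. Let $W=\St\setminus C$ and $q=|W|$. Declare $[C]$ strictly better than every other cohort. For the connector $w$ of edge $\{v,v'\}$ and color $i$, fix a labeling $v,v'$ of the endpoints and $j,k$ of the other colors, and declare
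\begin{equation}\label{eq:comp}
[w,i,j]\succ[w,j,k],\qquad [v,w,i]\succ[v,w,k],\qquad [v',w,i]\succ[v',w,j].
\end{equation}
No other distinct sets are comparable. No cohort occurs twice among the comparisons \eqref{eq:comp}, so this is a partial order, and its table has polynomial size. Since distinct cohorts are never indifferent, every frontier set is admissible, whatever $\pi$ is.

Suppose an admissible path-independent rule exists. Then $T(\varnothing)=C$. By \eqref{eq:sub}, each $y\in W$ has a color $f(y)$ with $T(\{y\})=C-f(y)+y$. Again by \eqref{eq:sub}, for distinct $y,y'\in W$,
\begin{equation}\label{eq:pair}
T(\{y,y'\})=\{y,y',t\}\quad\text{for some }t\in C\setminus\{f(y),f(y')\}.
\end{equation}
Suppose an edge has $f(v)=f(v')=i$, and let $w$ be its connector for $i$. The first comparison in \eqref{eq:comp} gives $f(w)\neq i$. If $f(w)=j$, then $T(\{v,w\})=\{v,w,k\}$, which the second comparison excludes. If $f(w)=k$, then $T(\{v',w\})=\{v',w,j\}$, which the third excludes. Hence $f$ is a proper coloring of the vertices.

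Conversely, let $f$ be a proper coloring. For a connector $w$ as above, put $f(w)=k$ if $f(v)=i$, and $f(w)=j$ otherwise. Then
\begin{equation}\label{eq:col}
f(w)\neq i,\qquad\{f(v),f(w)\}\neq\{i,j\},\qquad\{f(v'),f(w)\}\neq\{i,k\}.
\end{equation}
Define the triples as follows, where $y,y'\in W$ are distinct and $a\in C$.
\begin{itemize}
\item Let $T(U)=C$ for $U\subseteq C$, and let $T(\{y\})=C-f(y)+y$.
\item Choose $T(\{y,y'\})$ as in \eqref{eq:pair}, with $t\neq k$ for the pairs $\{v,w\}$ and $t\neq j$ for the pairs $\{v',w\}$ in \eqref{eq:comp}. This is possible by \eqref{eq:col}.
\item If $a\neq f(y)$, let $T(\{y,a\})=T(\{y\})$. If $a=f(y)$, let $T(\{y,a\})=\{y,a,t\}$ with $t\in C-a$, taking $t=i$ when $y$ is a connector for color $i$.
\end{itemize}
Each case satisfies \eqref{eq:sub}. No chosen cohort is on the losing side of \eqref{eq:comp}, and $[C]$ is chosen whenever it is available. So the rule is admissible and path independent.
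\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:patch}]
Let $\phi$ be stable and strategy-proof, and suppose $c$ violates the local upper-bound property at a pool $X$ of $q_c+1$ students. By Lemma~\ref{lem:adm}$(b)$, at least two sets are admissible at $X$. Let $\mathcal P^*$ be the set of profiles in which all students in $X$ rank $c$ first and all others rank $\varnothing$ first. For each admissible set $B=X-x$, define a mechanism $\phi^B$ as follows. Outside $\mathcal P^*$ it equals $\phi$. On $\mathcal P^*$ it assigns $B$ to $c$, gives $x$ her second choice, and leaves the others unmatched. These mechanisms are distinct, so it suffices to show that each is stable and strategy-proof.

On $\mathcal P^*$, the demand for $c$ is $X$. Any other school is demanded at most by $x$, and only if she is assigned to it. Hence $\phi^B$ is stable.

For strategy-proofness, we first make an observation. Suppose a profile differs from one in $\mathcal P^*$ only in that some $s\in X$ ranks an option $o\neq c$ first. Then $\phi$ gives her $o$. If $o=\varnothing$, this is individual rationality. Otherwise, let her report that only $o$ is acceptable. The demand for $c$ is then $X-s$, so all these students attend $c$. Student $s$ is the only one who demands $o$, and she receives it. The observation follows from strategy-proofness of $\phi$.

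Now consider a deviation by a student $s$ under $\phi^B$. If neither the true nor the reported profile is in $\mathcal P^*$, it is unprofitable because $\phi$ is strategy-proof. If the true profile is in $\mathcal P^*$, everyone except $x$ has her first choice. Student $x$ has her second choice, and by the observation no report gives her $c$. Finally, suppose only the reported profile is in $\mathcal P^*$. If $s\notin X$, the deviation leaves her unmatched. If $s\in X$, the observation shows that truth-telling gives her first choice.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Fix distinct students $x$ and $y$. School $c$ values a cohort at $2$ if it contains both, at $1$ if it contains $y$ but not $x$, and at $0$ otherwise. Take a pool $Y$ of $q_c+2$ students containing $x$, $y$, and a third student $t$. Then $x\in\Delta(Y-y)\setminus\Delta(Y-t)$, but $t\in\Delta(Y-x)\setminus\Delta(Y-t)$. So elimination fails, and by Theorem~\ref{thm:unique} a structural property fails.

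School $c$ has only one admissible rule. If $y$ is absent, it follows priority. If $y$ is present, it admits $y$, then $x$ if present, and then follows priority. This rule satisfies IRS.

$(a)$ Let $d$ give score $1$ to $y$ and $0$ to everyone else. Then $y$ receives her first choice in every stable matching, and she receives it in the first step of DA. Fix her report, and remove her together with the seat she takes, if any. What remains is a market with two standard schools, where $x$ is moved to the top of $\pi_c$ if $y$ attends $c$. The stable matchings of the two markets correspond, and so do their DA outcomes. Apply Fact~\ref{f:emy}$(c)$ for each report of $y$.

$(b)$ If no school is ranked first by more students than it has seats, DA gives everyone her first choice. Suppose more than $q_c$ students rank $c$ first; the other case is symmetric. School $c$ chooses among them in the first step. At most $n-q_c\leq q_d$ students are left to propose to $d$, so there are no further rejections. The outcome is stable, and each rejected student gets her second choice. Such a student is still rejected under any report that ranks $c$ first. If she ranks another option first, she receives it, because at least $q_c$ others still rank $c$ first. Hence DA is strategy-proof. Each school has only one admissible rule, and it satisfies IRS, so Fact~\ref{f:da}$(b)$ gives uniqueness.
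\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:traits}]
Suppose there are two traits, and let $f(s)$ be the number of traits of $s$. A cohort that maximizes the sum of $f$ in a pool $S$ is undominated. Any other cohort $A\subseteq S$ has $a\in A$ and $b\in S\setminus A$ with $f(b)>f(a)$. With two traits, the traits of $b$ strictly include those of $a$, so $A-a+b\succ A$. Thus the frontier consists of the maximizers. The rule $\ch^\pi$ takes the top $q$ students in the order given by $f$ and then $\pi$, so it is path independent. Apply Theorem~\ref{thm:pi}.

With three traits, let $Y$ consist of $x,y,z$ from Example~\ref{ex:intro} and $q-1$ students who have all three traits. Then $\Delta(Y-y)=\{x,z\}$, $\Delta(Y-z)=\{y\}$, and $\Delta(Y-x)=\{y,z\}$. Elimination fails for $(s,t,u)=(x,z,y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:span}]
A strictly larger span has larger rank, so a cohort of maximum rank in $S$ is undominated. If a cohort $A\subseteq S$ does not have maximum rank, it is dependent and does not span $S$. Choose $a\in A$ in the span of $A-a$, and $b\in S$ outside the span of $A$. Then $A-a+b\succ A$. So the frontiers are those of the complete preference that compares ranks. That preference satisfies the structural properties (EMY, Proposition 5), and Theorem~\ref{thm:pi} applies. If the rank of $M$ exceeds $q$, take an independent set of $q+1$ students. Its cohorts are pairwise incomparable, so the local upper-bound property fails.
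\end{proof}

\subsection{Proofs of Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:pi}]
\textit{$(ii)$ implies $(i)$.} By Lemma~\ref{lem:ext}, every $r^\pi$ is consistent, so Lemma~\ref{lem:elim} gives elimination. Suppose single-swap fails for $B\succ A$. Then $A\in\front(A+b)$ for all $b\in B\setminus A$. Let $\pi$ rank the students of $A$ first, so that $r^\pi(A+b)=b$ for all such $b$. Lemma~\ref{lem:ext}$(b)$ gives $\ch^\pi(A\cup B)=A$, which contradicts $A\notin\front(A\cup B)$.

\medskip\noindent
\textit{$(i)$ implies $(ii)$.} For a cohort $B$, let
\[
K(B)\coloneqq B\cup\{s\notin B: s\in\Delta(B+s)\}.
\]
By the single-swap property, for every cohort $B\subseteq S$,
\begin{equation}\label{eq:K}
B\in\front(S)\iff S\subseteq K(B).
\end{equation}
We claim that
\begin{equation}\label{eq:mono}
t\notin B\text{ and }B'\in\front(B+t)\implies K(B)\subseteq K(B').
\end{equation}
By \eqref{eq:K}, $B+t\subseteq K(B')$. Take $s\in K(B)\setminus(B+t)$ and put $Y=B+s+t$, so that $s\in\Delta(Y-t)$. Write $B'=B+t-g$, so that $g\in\Delta(Y-s)$ and $B'+s=Y-g$. If $s\notin\Delta(Y-g)$, elimination gives $\Delta(Y-s)=\Delta(Y-g)$. This is impossible, because only the first set contains $g$. Hence $s\in K(B')$, which proves \eqref{eq:mono}.

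Fix $\pi$. By Lemmas~\ref{lem:elim} and~\ref{lem:ext}, $r^\pi$ extends to a path-independent rule $G$. Let $|S|\geq q$, $A=\ch^\pi(S)$, $t\in S\setminus A$, and $A'=\ch^\pi(A+t)$. By \eqref{eq:K} and \eqref{eq:mono}, $S\subseteq K(A)\subseteq K(A')$, so $A'\in\front(S)$. Also $A\in\front(A+t)$. Each of $A$ and $A'$ is therefore lexicographically at least as good as the other, so $A=A'$. Thus $r^\pi(A+t)=t$ for all $t\in S\setminus A$, and Lemma~\ref{lem:ext}$(b)$ gives $A=G(S)$. Hence $\ch^\pi=G$.

\medskip\noindent
\textit{$(i)$ and $(ii)$ imply $(iii)$.} Let $|S|\geq q$, let $B\in\front(S)$, and let $A\subseteq S$ be a cohort. Choose $\pi$ ranking $B$ first, so that $\ch^\pi(S)=B$. By Lemma~\ref{lem:ext}$(a)$, screening leads from $A$ to $B$, and \eqref{eq:mono} applies at every step. Hence $K(A)\subseteq K(B)$. If $A\in\front(S)$, equality holds by symmetry. If not, the inclusion is strict by \eqref{eq:K}. So $\front(S)$ is the set of cohorts in $S$ that maximize $|K(\cdot)|$. Give value $|K(B)|$ to each cohort $B$ and value $0$ to all other sets. The resulting complete preference has the same frontiers, and hence the same rules $\ch^\pi$. By Fact~\ref{f:emy}$(b)$, it satisfies the maximizer and coherence properties.

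\medskip\noindent
\textit{$(iii)$ implies $(ii)$.} The rule $\ch^\pi$ depends on the preference only through its frontiers. Apply Fact~\ref{f:emy}$(b)$ to the complete preference.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By Lemma~\ref{lem:adm}$(d)$, uniqueness implies the upper-bound property. The first assertion now follows from Fact~\ref{f:emy}$(a)$. Together with Fact~\ref{f:emy}$(b)$, it shows that $(ii)$ and $(iii)$ are equivalent. By Proposition~\ref{prop:fixed}, $(iii)$ holds if and only if the local upper-bound property holds and every $r^\pi$ is consistent. By Lemma~\ref{lem:elim}, this is $(i)$.
\end{proof}

In the remaining proofs, we describe a report by its ordered list of acceptable schools, such as $(c)$ or $(d,c)$. For each list we fix one ordering of the unacceptable schools. Students whose reports are not specified find no school acceptable.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
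Fact~\ref{f:emy}$(c)$ shows that $(i)$ implies $(ii)$, which implies $(iii)$. Proposition~\ref{prop:patch} shows that $(iii)$ implies $(iv)$.

Assume $(iv)$. Standard schools satisfy the structural properties, so fix a nonstandard school $c$. By Theorem~\ref{thm:unique} and Lemma~\ref{lem:elim}, it suffices to show that $r=r^{\pi_c}$ is consistent for an arbitrary $\pi_c$. Fix a pool $Y$ of $q_c+2$ students. Call $\{a,b\}\subseteq Y$ a \emph{mutual pair} if $r(Y-a)=b$ and $r(Y-b)=a$. Distinct mutual pairs are disjoint. By Lemma~\ref{lem:adm}$(a)$ and $(c)$,
\begin{equation}\label{eq:mutual}
\mu\text{ is stable and }D_c(\mu)=Y\implies Y\setminus\mu^{-1}(c)\text{ is a mutual pair}.
\end{equation}

Let $d\neq c$ have an open seat for $Y$, with associated set $Z$. Fix the rankings of all other schools, and consider only rankings $\pi_d$ that put $Z$ first. If $j,k\in Y$ and $j\mathrel{\pi_d}k$, then $k$ is dispensable for $d$ in $Z+j+k$ and has the lowest priority there. By Lemma~\ref{lem:adm}$(c)$, $Z+j$ is the only admissible set for $d$ at this pool.

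Let $P^0$ be the profile in which the students of $Y$ report $(c)$ and those of $Z$ report $(d)$. Given $k\in Y$ and $j=r(Y-k)$, obtain $P^1$ from $P^0$ by changing $j$'s report to $(c,d)$. Obtain $P^2$ from $P^1$ by changing $k$'s report to $(d,c)$.

\medskip\noindent
\textit{Step 1: If $j\mathrel{\pi_d}k$ and $\mu$ is stable at $P^2$, then $\mu(j)=d$, $\mu(k)\neq d$, and $D_c(\mu)=Y$.}
Suppose $\mu(j)=c$. Then $D_d(\mu)=Z+k$, so $k$ attends $d$ and $D_c(\mu)=Y-k$. The only admissible set at $Y-k$ excludes $j$, a contradiction. Hence $\mu(j)\neq c$ and $D_d(\mu)=Z+j+k$. School $d$ therefore admits $Z+j$, and $k$ demands $c$.

\medskip\noindent
\textit{Step 2: For every $k\in Y$, the student $j=r(Y-k)$ belongs to a mutual pair.}
Choose $\pi_d$ with $j\mathrel{\pi_d}k$. By $(iv)$, a stable matching exists at $P^2$. Apply Step 1 and \eqref{eq:mutual}.

\medskip\noindent
\textit{Step 3: There is at most one mutual pair.}
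Fix one ranking $\pi_d$ and a stable and strategy-proof mechanism $\phi$. Let $\{j,k\}$ be any mutual pair, labeled so that $j\mathrel{\pi_d}k$. By Step 1 and \eqref{eq:mutual}, the students of $Y$ excluded from $c$ in $\phi(P^2)$ form a mutual pair containing $j$. This pair is $\{j,k\}$, so $k$ is unmatched.

Strategy-proofness for $k$ at $P^2$ implies that she does not attend $c$ in $\phi(P^1)$. The demand for $c$ there is $Y$, so by \eqref{eq:mutual} $j$ does not attend $c$ either. Strategy-proofness for $j$ at $P^1$ implies that she does not attend $c$ in $\phi(P^0)$. By \eqref{eq:mutual} again, the students of $Y$ excluded from $c$ in $\phi(P^0)$ are exactly $j$ and $k$. Since $\phi(P^0)$ does not depend on the pair we started with, the mutual pair is unique.

\medskip
By Steps 2 and 3, one pair contains $r(Y-k)$ for all $k\in Y$. Hence $r$ is consistent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:da}]
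Under $(i)$, all the rules $\ch_c^{\pi_c}$ are path independent by Theorem~\ref{thm:pi}. They are admissible, so Fact~\ref{f:da}$(a)$ gives $(ii)$; this step holds in any market. Clearly $(ii)$ implies $(iii)$.

Assume $(iii)$. The standard school $d$ satisfies both properties. Fix $c\neq d$ and $\pi_c$, and write $\ch=\ch_c^{\pi_c}$ and $r=r^{\pi_c}$. By Theorem~\ref{thm:pi}, it suffices to show that $\ch$ is path independent.

\medskip\noindent
\textit{Step 1: $r$ is consistent.} Let $|Y|=q_c+2$ and $y\in Y$, and suppose $x=r(Y-y)$ belongs to $\ch(Y)$. Choose a set $Z$ of $q_d$ students outside $Y$ and rank them first at $d$. Let the students of $Z$ report $(d)$, let $y$ report $(d,c)$, and let the students of $Y-y$ report $(c)$. Then $c$ rejects $x$ in the first step, and she is unmatched. If $x$ reports $(d,c)$ instead, then in the first step $d$ rejects $x$ and $y$, while $c$ holds $Y-x-y$. In the second step, $c$ chooses from $Y$ and admits $x$, and there are no more proposals. This contradicts strategy-proofness. So $R=Y\setminus\ch(Y)$ contains every $r(Y-y)$.

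\medskip\noindent
\textit{Step 2: $\ch$ equals the path-independent rule $G$ of Lemma~\ref{lem:ext}.} We use induction on $|S|$. The two rules agree when $|S|\leq q_c+1$. Let $|S|\geq q_c+2$ and $k\in S$, and put $A=\ch(S-k)=G(S-k)$. Choose a set $Z$ of $q_d$ students outside $A+k$ and rank them first at $d$. Let the students of $Z\cap S$ report $(c,d)$, those of $Z\setminus S$ report $(d)$, and the remaining students of $S-k$ report $(c)$.

If $k$ reports $(c)$, then $c$ receives all of $S$ in the first step and no proposals later. So $k$ attends $c$ if $k\in\ch(S)$, and is unmatched otherwise.

If $k$ reports $(d,c)$, then $c$ holds $A$ after the first step. All students of $Z$ have proposed to $d$ by the second step, so $d$ rejects $k$. Her proposal is the only later one that $c$ receives. So $k$ attends $c$ if she belongs to $\ch(A+k)=G(A+k)=G(S)$, and is unmatched otherwise.

Either report could be $k$'s true preference, and under both she prefers $c$ to being unmatched. Strategy-proofness therefore forces the two outcomes to agree. Hence $k\in\ch(S)$ if and only if $k\in G(S)$. Since $k\in S$ was arbitrary, $\ch(S)=G(S)$.
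\end{proof}

\end{document}
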